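\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Clop}{Clop}

\title[Unavoidable colorings of Boolean algebras]{Unavoidable colorings of arbitrary Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every Boolean algebra, of any cardinality, has a coloring of its 2-atom subalgebras with infinitely many colors, all of which occur in each atomless subalgebra. We also determine the big Ramsey degree of every finite Boolean algebra in every infinite one.
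\end{abstract}

\maketitle

\section{Introduction}

Let $\str F$ be the algebra of finite and cofinite subsets of $\omega$. The main result of this note is the following theorem of ZFC.

\begin{theorem}\label{thm:main}
Let $\str B$ be an arbitrary Boolean algebra. The finite subalgebras of $\str B$ can be colored by the elements of $\omega$ so that, in each of the following cases, an infinite subalgebra $\str C$ of $\str B$ contains $n$-atom subalgebras of all colors:
\begin{enumerate}[label=(\alph*)]
\item\label{m:two} $n=2$ and $\str C$ is atomless or, more generally, has uncountably many ultrafilters;
\item\label{m:three} $n\geq 3$;
\item\label{m:ctble} $n=2$, $\str B$ is countable, and $\str C$ is not isomorphic to $\str F$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Barto\v sov\'a, Chodounsk\'y, Csima, Hubi\v cka, Kone\v cn\'y, Lakerdas-Gayle, Todorcevic, Unger, and Zucker~\cite{Osc}. Motivated by a question of Kechris, Pestov, and Todorcevic~\cite[Problem~11.2]{KPT}, they obtained such a coloring when $n=3$ and both $\str B$ and $\str C$ are countable and atomless. For the same $\str B$ they sketched a coloring of 4-atom subalgebras that has infinitely many values on each infinite subalgebra. They asked what happens for two atoms.

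Theorem~\ref{thm:main} strengthens their theorem in three ways. It lowers the number of atoms to the least possible, it enlarges the class of subalgebras $\str C$, and it removes every assumption on $\str B$. The last point is the main one. In partition calculus, a failure at $\omega$ can often be repaired by enlarging the structure being colored, as in the Erd\H os--Rado theorem. For the countable atomless algebra, no enlargement helps.

Recall that the \emph{big Ramsey degree} of a finite structure $\str A$ in a structure $\str B$ is the least $t<\omega$ with the following property: whenever the embeddings of $\str A$ into $\str B$ are finitely colored, there is a copy of $\str B$ in $\str B$ on which at most $t$ colors occur. The degree is infinite if there is no such $t$.

\begin{corollary}\label{cor:degrees}
Let $\str B$ be an infinite Boolean algebra and let $2\leq n<\omega$. The big Ramsey degree of the $n$-atom algebra in $\str B$ is $2$ if $n=2$ and $\str B\cong\str F$. In all other cases it is infinite.
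\end{corollary}

Ma\v sulovi\'c~\cite{Masulovic} proved that the topological algebra $\mathcal P(\omega)$ has finite big Ramsey degrees with respect to Borel colorings, and asked for a classification of the Boolean algebras with finite big Ramsey degrees. Corollary~\ref{cor:degrees} gives the classification for unrestricted colorings. In particular it covers countable algebras, where the Borel requirement is vacuous.

The restrictions on $\str C$ in Theorem~\ref{thm:main} are matched by positive results. The relation $\kappa\to(\alpha)^{<\omega}_r$ says that for each $r$-coloring of the finite subsets of $\kappa$ there is a set $H\subseteq\kappa$ of order type $\alpha$ such that the color of a finite subset of $H$ depends only on its size. Every Ramsey cardinal, and so every measurable cardinal, satisfies it for all countable $\alpha$ and finite $r$; see~\cite[Section~7]{Kanamori}.

\begin{theorem}\label{thm:sharp}
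Let the 2-atom subalgebras of an infinite Boolean algebra $\str B$ be colored with finitely many colors.
\begin{enumerate}[label=(\roman*)]
\item\label{s:F} There is a monochromatic copy of $\str F$ in $\str B$.
\item\label{s:large} Suppose that $\str B$ is the algebra of clopen subsets of the ordinal space $[0,\kappa]$, where $\kappa\to(\alpha)^{<\omega}_r$ for all $\alpha<\omega_1$ and $0<r<\omega$. Then every Boolean algebra with only countably many ultrafilters has a monochromatic copy in $\str B$.
\end{enumerate}
\end{theorem}

Part~\ref{s:F} is just a reformulation of Hindman's theorem~\cite{Hindman}, and it shows that case~\ref{m:ctble} is optimal. By part~\ref{s:large}, if such a cardinal $\kappa$ exists, then not a single isomorphism type of $\str C$ can be added to case~\ref{m:two}, and the countability of $\str B$ cannot be dropped from case~\ref{m:ctble}.

The coloring of~\cite{Osc} depends on a finite-to-one enumeration, which is not available in an uncountable algebra. For case~\ref{m:two} we instead expand an element $a$ in a linear basis, choose a point of $a$ in the Stone space, and count the terms of the expansion that contain this point. The work lies in making the choice of the point stable under sums. We do this by an induction on closed subsets of Cantor cubes, patterned on the proof of N\"obeling's theorem~\cite{Nobeling} that the continuous integer-valued functions on a Stone space form a free abelian group; see~\cite{Asgeirsson} for an exposition. The short argument for uncountable $\str C$ is that of Fern\'andez-Bret\'on and Rinot~\cite[Section~2]{FBR}, who colored every abelian group so that the finite sums of any uncountable set take all of $\omega$ colors. Cases~\ref{m:three} and~\ref{m:ctble} use variants of the oscillation coloring of~\cite{Osc}, an idea that goes back to Todorcevic~\cite{Todorcevic}.

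We have not been able to decide whether a large cardinal is needed in Theorem~\ref{thm:sharp}\ref{s:large}. The first open instance is the following.

\begin{problem}
Does ZFC prove that there is a Boolean algebra in which every finite coloring of the 2-atom subalgebras has a monochromatic copy of $\str F\times\str F$?
\end{problem}

\section{A linear representation of a Boolean algebra}

Boolean algebras satisfy $0\neq1$, and subalgebras contain $0$ and $1$. By Stone duality we regard $\str B$ as the algebra $\Clop(X)$ of clopen subsets of a nonempty closed set $X\subseteq 2^\lambda$, where $\lambda$ is an ordinal. With symmetric difference as addition, $\str B$ is a vector space over the two-element field, and its subalgebras are subspaces. For a sequence $(z_i)_{i<\omega}$ of sets and a finite $I\subseteq\omega$ we write $z_I=\sum_{i\in I}z_i$.

Fix a point $*\in X$. For a subalgebra $\str C$ let $\str C^*=\{a\in\str C:*\notin a\}$, a subspace of index~$2$ in $\str C$. A 2-atom subalgebra has exactly one atom in $\str B^*$. To color the 2-atom subalgebras of $\str B$ is therefore to color the nonempty members of $\str B^*$.

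Fix also a basis $E$ of the vector space $\str B$. The \emph{support} $\supp(a)$ of $a\in\str B$ is the finite subset of $E$ whose sum is $a$. Put $\|a\|=|\supp(a)|$.

\begin{lemma}\label{lem:fresh}
Let $W$ be an infinite subspace of $\str B$, let $S\subseteq E$ be finite, and let $q$ be a positive integer. Then there is a nonempty $a\in W$ such that $\supp(a)\cap S=\emptyset$ and $q$ divides $\|a\|$.
\end{lemma}
\begin{proof}
The supports of some two distinct members of $W$ have the same intersection with $S$. The sum of these members is nonempty, and its support misses $S$. Repeating this with larger finite sets, we find nonempty $a_1,\dots,a_q\in W$ whose supports are pairwise disjoint and miss $S$. Two of the numbers $\|a_1\|+\dots+\|a_i\|$, $0\leq i\leq q$, are congruent modulo $q$, say those with indices $i<j$. Take $a=a_{i+1}+\dots+a_j$.
\end{proof}

The next fact is standard.

\begin{observation}\label{obs:ultra}
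A Boolean algebra has uncountably many ultrafilters if and only if it is uncountable or has an atomless subalgebra.
\end{observation}
\begin{proof}
Repeated splitting in an atomless subalgebra gives a binary tree, whose branches extend to distinct ultrafilters. If there are only countably many ultrafilters, then a countable subalgebra separates them, and by Stone duality this subalgebra is the whole algebra. This proves one implication.

For the other, consider a countable algebra with uncountably many ultrafilters. Call an element \emph{large} if it lies in uncountably many ultrafilters. All but countably many ultrafilters consist only of large elements. A large element lies in two such ultrafilters, and so splits into two disjoint large elements. Starting from $1$ and splitting repeatedly, we generate an atomless subalgebra.
\end{proof}

\section{Stable selectors}

For $a\in\str B$ and $x\in X$ define the \emph{depth} of $a$ at $x$ by
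\[\dep(a,x)=|\{e\in\supp(a):x\in e\}|.\]
This number is odd if and only if $x\in a$. If $a$ and $b$ have disjoint supports, then $\dep(a+b,x)=\dep(a,x)+\dep(b,x)$. To turn depth into a coloring, we need to choose $x$ as a function of $a$.

\begin{definition}
A \emph{selector} on a space $Y$ assigns to each nonempty clopen set $a\subseteq Y$ a point $s(a)\in a$. It is \emph{stable} if for every sequence $(z_i)_{i<\omega}$ of nonempty clopen sets, not necessarily distinct, there is an infinite $H\subseteq\omega$ such that
\begin{equation}\label{eq:stable}
z_I\neq\emptyset\quad\text{and}\quad s(z_I)=s(z_{\max I})\qquad\text{for every $I\subseteq H$ of odd finite size.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:selector}
For every ordinal $\lambda$, every closed subspace of $2^\lambda$ has a stable selector.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:two} from Theorem~\ref{thm:selector}]
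Enumerate as $(P_k,c_k)_{k<\omega}$ all pairs consisting of an infinite arithmetic progression of positive integers and a color in $\omega$. Choose $r_k\in P_k$ so that $r_{k+1}>2r_k$ for all $k$. Let $s$ be a stable selector on $X$, and let $\nu(m)$ be the exponent of $2$ in a positive integer $m$. For nonempty $a\in\str B^*$ put
\[
\chi(a)=\begin{cases}
c_k&\text{if $\|a\|=r_k$ for some $k$,}\\
\nu\bigl(\dep(a,s(a))+1\bigr)-1&\text{otherwise.}
\end{cases}
\]
The second value is nonnegative because $s(a)\in a$. Fix a color $c$. By Observation~\ref{obs:ultra}, it suffices to find a nonempty member of $\str C^*$ of color $c$ when $\str C$ is uncountable and when $\str C$ is atomless.

Suppose first that $\str C$ is uncountable. By the $\Delta$-system lemma there are $z_i\in\str C^*$, $i<\omega$, with $\supp(z_i)=R\cup R_i$, where the sets $R,R_0,R_1,\dots$ are pairwise disjoint and all $R_i$ have the same size $d\geq1$. If $|I|$ is odd, then $\|z_I\|=|R|+d|I|$. These numbers form an infinite arithmetic progression, so one of them is an $r_k$ with $c_k=c$.

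Now suppose that $\str C$ is atomless. The members of $\str C$ below any nonempty member form an infinite subspace. Hence Lemma~\ref{lem:fresh} lets us choose recursively nonempty sets
\[z_0\supseteq z_1\supseteq z_2\supseteq\cdots\]
in $\str C^*$ with pairwise disjoint supports and with $\|z_m\|\geq\sum_{i<m}\|z_i\|$ for all $m$. Let $H$ satisfy~\eqref{eq:stable}. Put $q=2^{c+2}$, take $m\in H$ with at least $2q^2$ predecessors in $H$, and let $x=s(z_m)$.

For all $i\leq m$ we have $x\in z_i$, so $\dep(z_i,x)$ is odd. Thus there are an odd number $d$ and a set $J$ of $2q$ predecessors of $m$ in $H$ such that $\dep(z_i,x)\equiv d\pmod q$ for all $i\in J$. For $j<q$ let $I_j$ consist of $m$ and the first $2j$ members of $J$, and put $a_j=z_{I_j}\in\str C^*$. By~\eqref{eq:stable}, $a_j$ is nonempty and $s(a_j)=x$. Consequently,
\[\dep(a_j,s(a_j))+1\equiv\dep(z_m,x)+1+2jd\pmod q.\]
Since $d$ is odd, the right side runs through all even residues as $j$ runs through $0,\dots,q/2-1$. Choose $j<q/2$ for which the residue is $2^{c+1}$. The index $j'=j+q/2$ gives the same residue. Finally,
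\[\|z_m\|\leq\|a_j\|<\|a_{j'}\|\leq2\|z_m\|,\]
so at most one of $\|a_j\|$ and $\|a_{j'}\|$ is of the form $r_k$. Therefore one of $a_j$ and $a_{j'}$ is colored by the second clause, and its color is $c$.
\end{proof}

It remains to construct the selectors.

\begin{proof}[Proof of Theorem~\ref{thm:selector}]
We argue by induction on $\lambda$, for all closed $Y\subseteq2^\lambda$ at once. The empty space needs no argument, so let $Y\neq\emptyset$.

For $\xi\leq\lambda$ let $Y_\xi$ be the projection of $Y$ to $2^\xi$. Let $\str D_\xi$ be the algebra of those clopen $a\subseteq Y$ for which membership of a point $y\in Y$ in $a$ depends only on $y{\restriction}\xi$. If $a\in\str D_\xi$, then the projections of $a$ and $Y\setminus a$ partition $Y_\xi$ into two compact sets. They are thus clopen in $Y_\xi$, and so $a$ depends on finitely many coordinates below $\xi$. It follows that the increasing chain $(\str D_\xi)_{\xi\leq\lambda}$ is continuous at limit ordinals. It starts with $\{\emptyset,Y\}$ and ends with $\Clop(Y)$. Each clopen $a\neq\emptyset,Y$ therefore belongs to $\str D_{\xi+1}\setminus\str D_\xi$ for a unique $\xi<\lambda$, called the \emph{rank} of $a$.

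For $\xi<\lambda$ consider the closed set
\[K_\xi=\{t\in2^\xi:t^\frown0\in Y_{\xi+1}\text{ and }t^\frown1\in Y_{\xi+1}\}.\]
For each $t\in K_\xi$ fix points $t^0,t^1\in Y$ extending $t^\frown0$ and $t^\frown1$. For $a\in\str D_{\xi+1}$ put
\[\partial_\xi a=\{t\in K_\xi:\text{exactly one of $t^0,t^1$ lies in $a$}\}.\]
We have $t^i\in a$ exactly when $t^\frown i$ lies in the projection of $a$ to $Y_{\xi+1}$. Hence $\partial_\xi a$ is clopen in $K_\xi$. Clearly $\partial_\xi(a+b)=\partial_\xi a+\partial_\xi b$, and $\partial_\xi a=\emptyset$ for $a\in\str D_\xi$. If $a$ has rank $\xi$, then some $y\in a$ and $y'\in Y\setminus a$ have the same restriction $t$ to $\xi$. They differ at $\xi$, so $t\in\partial_\xi a$. Thus a member $a$ of $\str D_{\xi+1}$ has rank $\xi$ if and only if $\partial_\xi a\neq\emptyset$.

By the induction hypothesis, each $K_\xi$ has a stable selector $s_\xi$. For $a$ of rank $\xi$ let
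\[\tau(a)=s_\xi(\partial_\xi a),\]
and let $s(a)$ be the only one of the points $\tau(a)^0,\tau(a)^1$ that lies in $a$. Choose $s(Y)\in Y$ arbitrarily. This defines a selector on $Y$.

To check stability, let $(z_i)_{i<\omega}$ be nonempty clopen sets. If $z_i=Y$ for infinitely many $i$, these indices satisfy~\eqref{eq:stable}. Otherwise we may pass to a subsequence on which the ranks are defined and are either strictly increasing or constant. We claim that there is an infinite set $H'$ of indices such that
\begin{equation}\label{eq:tau}
z_I\neq\emptyset,Y\quad\text{and}\quad\tau(z_I)=\tau(z_{\max I})\qquad\text{for every $I\subseteq H'$ of odd finite size.}
\end{equation}

If the ranks increase strictly, no further thinning is needed. Indeed, let $m=\max I$ and let $\xi$ be the rank of $z_m$. The other summands of $z_I$ lie in $\str D_\xi$, so $\partial_\xi z_I=\partial_\xi z_m\neq\emptyset$. Hence $z_I$ has rank $\xi$ and $\tau(z_I)=\tau(z_m)$.

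If all ranks equal $\xi$, apply the stability of $s_\xi$ to the nonempty sets $\partial_\xi z_i$ to obtain $H'$. For $I\subseteq H'$ of odd size, $\partial_\xi z_I=\sum_{i\in I}\partial_\xi z_i$ is nonempty, so $z_I$ has rank $\xi$. Moreover $s_\xi(\partial_\xi z_I)=s_\xi(\partial_\xi z_{\max I})$. This proves~\eqref{eq:tau} in both cases.

By Ramsey's theorem there is an infinite $H\subseteq H'$ such that the statement $s(z_m)\in z_i$ has the same truth value for all $i<m$ in $H$. Let $I\subseteq H$ have odd size and maximum $m$. The point $s(z_m)$ lies in $z_m$, and in either all or none of the remaining summands of $z_I$. The number of remaining summands is even, so $s(z_m)\in z_I$. By~\eqref{eq:tau}, $s(z_m)$ is one of the points $\tau(z_I)^0,\tau(z_I)^1$. The only one of these that lies in $z_I$ is $s(z_I)$, and so $s(z_I)=s(z_m)$.
\end{proof}

\section{Two oscillation colorings}

Subalgebras with different numbers of atoms can be colored independently. When $\str B$ is countable, a coloring for case~\ref{m:ctble} also serves for case~\ref{m:two}, since $\str F$ has only countably many ultrafilters. We may therefore treat the two remaining cases of Theorem~\ref{thm:main} separately.

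For pairwise disjoint nonempty finite sets $D_0,\dots,D_{m-1}\subseteq\omega$, list their union in increasing order and cut the list wherever two neighbors come from different sets. Let $\osc(D_0,\dots,D_{m-1})$ be the number of pieces. It is at least $m$ and does not depend on the order of the arguments. For $a\in\str B$ let $\bin(a)$ be the finite set with $\|a\|=\sum_{i\in\bin(a)}2^i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:three}]
Put $m=n-1\geq2$. An $n$-atom subalgebra has exactly $m$ atoms $a_0,\dots,a_{m-1}$ in $\str B^*$. Give it the color
\[\osc(\bin(a_0),\dots,\bin(a_{m-1}))-m\]
if the sets $\bin(a_j)$ are pairwise disjoint, and the color $0$ otherwise.

Let $\str C$ be an infinite subalgebra. It contains an infinite family $\mathcal W$ of pairwise disjoint nonempty sets, and after deleting at most one of them we have $\mathcal W\subseteq\str C^*$. We choose recursively nonempty finite unions $z_0,z_1,\dots$ of members of $\mathcal W$. To obtain $z_i$, apply Lemma~\ref{lem:fresh} to the span of the members not yet used, to the union of the earlier supports, and to a power of $2$ greater than $\|z_j\|$ for all $j<i$. The sets $z_i$ are pairwise disjoint, so are their supports, and $\max\bin(z_i)<\min\bin(z_{i+1})$. In particular, $\bin(z_I)=\bigcup_{i\in I}\bin(z_i)$ for every finite $I$.

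Given a color $c$, put
\[a_j=\sum\{z_i:i<c+m,\ i\equiv j\ (\mathrm{mod}\ m)\}\qquad(j<m).\]
These sets and the complement of their union, which contains $*$, are the atoms of an $n$-atom subalgebra of $\str C$. As $m\geq2$, consecutive sets $z_i$ go into different atoms. The oscillation is thus $c+m$, and the color is $c$.
\end{proof}

With two atoms there is only one support to look at. We would like to count how often it crosses between a suitable $u\in\str C$ and the complement of $u$, but the coloring must be defined before $u$ is known. We therefore use a count that is sensitive to all members of a large finite subalgebra at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m:ctble}]
We may assume that $\str B$ is countably infinite. Write it as the union of a chain $\str B_0\subseteq\str B_1\subseteq\cdots$, where $\str B_0=\{\emptyset,X\}$ and $\str B_k$ arises from $\str B_{k-1}$ by splitting one atom in two. Let $e_0=X$, and for $k\geq1$ let $e_k$ be one of the two new atoms of $\str B_k$, chosen so that $*\notin e_k$. Then $e_0,\dots,e_k$ is a basis of $\str B_k$. In this proof we take $E=\{e_k:k<\omega\}$ and view supports as subsets of $\omega$.

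For each $k$ fix a prime $p_k>k$ and number the atoms of $\str B_k$ by $0,\dots,k$. For $i\geq k$ let $\ell_k(i)$ be the number of the atom of $\str B_k$ that contains $e_i$. If $\supp(a)=\{i_0<\dots<i_r\}$ and $k\leq i_0$, put
\[\sigma_k(a)=\Bigl(\sum_{j<r}\ell_k(i_j)\,\ell_k(i_{j+1})\Bigr)\bmod p_k.\]
The color of a nonempty $a\in\str B^*$ is $\sigma_k(a)$, where $k=\min\supp(a)$.

Let $\str C\not\cong\str F$ be an infinite subalgebra. There is $u\in\str C$ such that infinitely many members of $\str C$ lie below each of $u$ and $X\setminus u$. Otherwise every member of $\str C$ would be a finite union of atoms of $\str C$ or the complement of one, and the countably infinite algebra $\str C$ would be isomorphic to $\str F$. Given a color $c$, use Lemma~\ref{lem:fresh} to find a nonempty $z\in\str C$ for which $k=\min\supp(z)$ satisfies $k>c$ and $u\in\str B_k$. Write $p=p_k$.

Define the \emph{type} of a nonempty $x\in\str C$ with $\min\supp(x)>k$ to be the triple
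\[\bigl(\ell_k(\min\supp(x)),\ \ell_k(\max\supp(x)),\ \sigma_k(x)\bigr).\]
There are finitely many types. By Lemma~\ref{lem:fresh}, some type $P=(f,l,v)$ is attained by sets $x\subseteq u$ with arbitrarily large $\min\supp(x)$. Likewise, some type $Q=(f',l',v')$ is attained by sets $x\subseteq X\setminus u$ with arbitrarily large $\min\supp(x)$.

Each $e_i$ with $i>k$ is contained in $u$ or disjoint from it. So if $x\subseteq u$ and $\min\supp(x)>k$, then
\[x=x\cap u=\sum\{e_i:i\in\supp(x),\ e_i\subseteq u\},\]
and uniqueness of the expansion gives $e_i\subseteq u$ for all $i\in\supp(x)$. Thus $f$ and $l$ are numbers of atoms inside $u$. In the same way, $f'$ and $l'$ are numbers of atoms outside $u$. Since $p>k$ is prime,
\begin{equation}\label{eq:unit}
(l-l')(f-f')\not\equiv0\pmod p.
\end{equation}

For $1\leq j\leq p$ consider the word
\[(PQ)^{j-1}\,P\,Q^{p-j+1}\,P^{p-j+1}.\]
It begins with $P$ and has $p+1$ letters $P$ and $p$ letters $Q$. Among its pairs of adjacent letters, $PQ$ and $QP$ occur $j$ times each, while $PP$ and $QQ$ occur $p-j$ times each. Choose $x_1,\dots,x_{2p+1}\in\str C$ whose types spell this word, so that in the list $z,x_1,\dots,x_{2p+1}$ each support lies entirely above the preceding one. Let $a_j=z+x_1+\dots+x_{2p+1}$. Then $\min\supp(a_j)=k\geq1$, so $a_j$ is a nonempty member of $\str C^*$. For some $M$ independent of $j$, its color satisfies
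\begin{align*}
\sigma_k(a_j)&\equiv M+j(lf'+l'f)+(p-j)(lf+l'f')\\
&\equiv M-j(l-l')(f-f')\pmod p.
\end{align*}
By~\eqref{eq:unit}, all colors less than $p$ occur, and $c$ is among them.
\end{proof}

\section{Monochromatic subalgebras}

We use two standard forms of Hindman's theorem~\cite{Hindman}. First, for every finite coloring of the positive integers there is an infinite set such that all nonempty finite sums of distinct members have one color. Second, for every finite coloring of the nonempty finite subsets of $\omega$ there are infinitely many pairwise disjoint such sets all of whose nonempty finite unions have one color.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For~\ref{s:F}, take pairwise disjoint nonempty $z_i\in\str B^*$, $i<\omega$, and give each nonempty finite $I\subseteq\omega$ the color of $z_I$. If $I_0,I_1,\dots$ are given by the second form of Hindman's theorem, then $z_{I_0},z_{I_1},\dots$ generate a monochromatic copy of $\str F$.

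For~\ref{s:large}, let $\str C$ have countably many ultrafilters. By the theorem of Mazurkiewicz and Sierpi\'nski~\cite{MS}, every nonempty countable compact Hausdorff space is homeomorphic to $[0,\alpha]$ for a countable ordinal $\alpha$. So we may take $\str C=\Clop([0,\alpha])$. The case $\alpha=0$ is trivial, and we assume $\alpha\geq1$.

For a clopen subset $a$ of an ordinal space $[0,\beta]$, let
\[J(a)=\{\xi<\beta:\text{exactly one of $\xi,\xi+1$ lies in $a$}\}.\]
This set is finite and determines $a$ up to complement, and every finite subset of $\beta$ arises in this way. The given coloring is therefore a coloring of the nonempty finite subsets of $\kappa$. Choose $H\subseteq\kappa$ of order type $\gamma=(\alpha+1)+\omega\cdot(\alpha+1)$ such that, for each $m\geq1$, all $m$-element subsets of $H$ have the same color $g(m)$. Applying the first form of Hindman's theorem to $m\mapsto g(2m)$, choose distinct positive even integers $w_\xi$, $\xi\leq\alpha$, such that $g$ is constant on their nonempty finite sums.

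Put $\xi'=\xi+1$ for $\xi<\alpha$, and $\alpha'=0$. Form a transfinite sequence $\pi$ by concatenating
\begin{itemize}
\item the increasing enumeration of $[0,\alpha]$;
\item for each $\xi\leq\alpha$ in increasing order, the alternating block $\xi,\xi',\xi,\dots,\xi$ of odd length $w_\xi-1$;
\item a final term $0$.
\end{itemize}
This is a surjection $\pi\colon[0,\beta]\to[0,\alpha]$ for some $\beta\leq\gamma$. A limit position either lies in the first part or begins a block with a limit index $\delta$, in which case the preceding terms converge to $\delta$. So $\pi$ is continuous. Each $\xi\leq\alpha$ accounts for $w_\xi$ successor steps of $\pi$, all between $\xi$ and $\xi'$: one starts in the first part, and $w_\xi-1$ start in the block of $\xi$. Hence for every $a\in\str C$ other than $\emptyset$ and $[0,\alpha]$,
\begin{equation}\label{eq:sum}
|J(\pi^{-1}[a])|=\sum\{w_\xi:\text{exactly one of $\xi,\xi'$ lies in $a$}\},
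\end{equation}
and this sum is finite and nonempty.

Let $H_0$ be the initial segment of $H$ of order type $\beta$, and let $\varphi(\eta)$ be the order type of $H_0\cap\eta$. Then $\varphi\colon[0,\kappa]\to[0,\beta]$ is a continuous surjection. We have $\varphi(\eta+1)=\varphi(\eta)+1$ for $\eta\in H_0$, and $\varphi(\eta+1)=\varphi(\eta)$ for all other $\eta<\kappa$. Thus for each clopen $b\subseteq[0,\beta]$, the set $J(\varphi^{-1}[b])$ is a subset of $H$ of size $|J(b)|$. By~\eqref{eq:sum}, the embedding $a\mapsto(\pi\circ\varphi)^{-1}[a]$ of $\str C$ into $\str B$ has monochromatic image.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
Unless $n=2$ and $\str B\cong\str F$, one of the cases of Theorem~\ref{thm:main} applies to all copies of $\str B$ in $\str B$; for uncountable $\str B$ this uses Observation~\ref{obs:ultra}. Color each embedding of the $n$-atom algebra by the color of its image, reduced modulo $r$. All $r$ colors occur on every copy of $\str B$. As $r$ is arbitrary, the degree is infinite.

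In the remaining case, distinguish one atom of the 2-atom algebra. Each 2-atom subalgebra of $\str F$ is the image of two embeddings. One sends the distinguished atom to a finite set and the other sends it to a cofinite set. Coloring by this distinction shows that the degree is at least $2$. Conversely, given a finite coloring of the embeddings, color each 2-atom subalgebra by the ordered pair of the colors of its two embeddings. Theorem~\ref{thm:sharp}\ref{s:F} gives a copy of $\str F$ on which the embeddings take at most two colors.
\end{proof}

\begin{thebibliography}{BCC{\textsuperscript{+}}25}

\bibitem[Asg23]{Asgeirsson}
D.~Asgeirsson.
\newblock Towards solid abelian groups: A formal proof of N\"obeling's theorem.
\newblock arXiv:2309.07252, 2023.

\bibitem[BCC{\textsuperscript{+}}25]{Osc}
D.~Barto\v sov\'a, D.~Chodounsk\'y, B.~Csima, J.~Hubi\v cka, M.~Kone\v cn\'y, J.~Lakerdas-Gayle, S.~Todorcevic, S.~Unger, and A.~Zucker.
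\newblock Oscillating subalgebras of the atomless countable Boolean algebra.
\newblock arXiv:2505.22603, 2025.

\bibitem[FBR17]{FBR}
D.~Fern\'andez-Bret\'on and A.~Rinot.
\newblock Strong failures of higher analogs of Hindman's theorem.
\newblock {\em Trans. Amer. Math. Soc.}, 369:8939--8966, 2017. arXiv:1608.01512.

\bibitem[Hin74]{Hindman}
N.~Hindman.
\newblock Finite sums from sequences within cells of a partition of $N$.
\newblock {\em J. Combin. Theory Ser. A}, 17:1--11, 1974.

\bibitem[Kan03]{Kanamori}
A.~Kanamori.
\newblock {\em The Higher Infinite}.
\newblock Springer, second edition, 2003.

\bibitem[KPT05]{KPT}
A.~S. Kechris, V.~G. Pestov, and S.~Todorcevic.
\newblock Fra\"\i ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups.
\newblock {\em Geom. Funct. Anal.}, 15:106--189, 2005.

\bibitem[Ma{\v s}26]{Masulovic}
D.~Ma\v sulovi\'c.
\newblock Big Ramsey combinatorics of the Cantor set and a simple proof of Blass' perfect set theorem.
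\newblock arXiv:2602.18836, 2026.

\bibitem[MS20]{MS}
S.~Mazurkiewicz and W.~Sierpi\'nski.
\newblock Contribution \`a la topologie des ensembles d\'enombrables.
\newblock {\em Fund. Math.}, 1:17--27, 1920.

\bibitem[N{\"o}b68]{Nobeling}
G.~N\"obeling.
\newblock Verallgemeinerung eines Satzes von Herrn E.~Specker.
\newblock {\em Invent. Math.}, 6:41--55, 1968.

\bibitem[Tod88]{Todorcevic}
S.~Todorcevic.
\newblock Oscillations of real numbers.
\newblock In {\em Logic Colloquium '86}, pages 325--331. North-Holland, 1988.

\end{thebibliography}
\end{document}
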